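\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\X{\mathbb X}
\def\Y{\mathbb Y}
\def\F{\mathcal F}
\def\tD{\tilde{\mathcal D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A Mean Value Proof of the Loomis Theorem]{A Mean Value Proof of the Loomis Theorem for the Reduced Spectrum on the Line and on the Half Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Loomis type formulated by Nguyen Van Minh for bounded functions with countable reduced spectrum. One application of the mean value property replaces the spectral subspaces, the Gelfand theorem and the Laurent coefficient estimates of earlier proofs. On the half line the argument works modulo an arbitrary closed subspace.
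\end{abstract}

\maketitle

\section{Introduction}

Loomis \cite{loo} proved that a bounded, uniformly continuous scalar function with countable spectrum is almost periodic. The vector-valued versions of this result, together with the stability theorem of Arendt--Batty \cite{ab88} and Lyubich--Vu \cite{lv}, are basic tools in the study of evolution equations (see \cite{abhn,lz,nee}). In such results one fixes a closed space $\F$ of functions with the desired behavior, computes the spectrum of $f$ modulo $\F$, and uses the countability of this \emph{reduced spectrum} to show that $f\in\F$. The two main theorems of Minh \cite{min} are of this kind. His Theorem 2.25 concerns the line and assumes that $\F$ is stable under bounded primitives. His Theorem 3.6 concerns the half line and assumes an ergodic condition.

\medskip
The traditional proofs rely on the harmonic analysis of $L^1(\R)$ \cite{bas,lz,loo}, or on spectral projections and Gelfand's theorem for groups of isometries \cite{ab97,ab99,abhn}. The proof in \cite{min} constructs spectral subspaces in a quotient space, locates the spectrum of $d/dt$ on them, and extends Gelfand's theorem to closed operators. The shortest earlier argument we know is that of Luong and Minh \cite[Sections 3 and 4]{lm}, for decay on the half line; see also \cite{mind} for sequences. It works with the resolvent applied to a single vector and has two separate analytic parts. Isolated singularities are shown to be poles by estimating Laurent coefficients, while empty spectrum is handled by a special maximum principle followed by Liouville's theorem. A recent approach of a different nature \cite{cnv} rests on Tauberian theorems for local pseudofunctions.

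\medskip
In this paper we keep the classical idea of looking at an isolated point of the spectrum and, like \cite{lm}, we work with one holomorphic function $H$. All of the analysis is then done by the implication
\begin{equation}\label{intro}
\|H(\lambda)\|\le \frac{M}{|\re\lambda|}
\quad\Longrightarrow\quad
\|H(\lambda)\|\le \frac{2M}{\dist(\lambda,S)},
\end{equation}
where $S\subset i\R$ is the singular set of $H$. Its proof takes three lines (Lemma \ref{mean}). If $S$ is empty, it says that $H=0$. At an isolated point of $S$, it says that the singularity is a simple pole. The half-line theorem follows at once, with no invariance assumption on $\F$ (Theorem \ref{half}). The theorem on the line needs in addition one use of the resolvent identity (Theorem \ref{line}). Apart from the mean value property, we use Riemann's theorem on removable singularities and the fact that a non-empty countable closed subset of $\R$ has an isolated point.

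\medskip
The statements in \cite{min} call for some care. The reduced spectrum is defined there through the operator $\tD$ induced by $d/dt$ modulo $\F$. Basit and G\"unzler \cite{bg} pointed out that $\tD$ is not always well defined, and that the theorems are false if read for all admissible $\F$ and all bounded continuous $f$. As they report, the corrigendum \cite{minc} assumes uniform continuity throughout. We prove a conclusion that holds for every bounded continuous $f$. It gives $f\in\F$ whenever $\tD$ is well defined, which is the original statement wherever that has a meaning, and whenever $f$ is uniformly continuous, which is the corrected statement. Remark \ref{sharp} shows that the original statement holds for no other $\F$.

\medskip
The proofs of the two theorems are complete at the end of Theorem \ref{half} and do not use Subsection \ref{carleman}. The remaining material shows that the classical theorems follow with little further work, so no difficulty has been moved into the definition of the spectrum.

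\bigskip
We use the following notation.
\begin{enumerate}
\item $\X$ is a complex Banach space, $L(\X)$ is the algebra of bounded operators on it, and $J$ is $\R$ or $\R^+=[0,\infty)$.
\item $BC(J,\X)$ is the space of bounded continuous functions with the sup-norm. $BUC(J,\X)$, $AP(\X)$ and $C_0(\R^+,\X)$ consist of those that are, respectively, uniformly continuous, almost periodic on $\R$, and convergent to $0$ at $+\infty$.
\item $\F$ is a closed linear subspace of $BC(J,\X)$, and $\pi$ is the quotient map onto $\Y:=BC(J,\X)/\F$.
\item For a closed operator $A$ we write $\sigma(A)$, $\sigma_p(A)$, $\rho(A)$ and $R(\lambda,A)$ for its spectrum, point spectrum, resolvent set and resolvent.
\end{enumerate}
Countable sets may be finite or empty.

\section{Bounded Functions on the Line}

\subsection{The reduced spectrum}
For $f\in BC(\R,\X)$ and $\re\lambda\ne0$, the only bounded solution of $\lambda u-u'=f$ is
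\begin{equation}\label{res}
R(\lambda)f(t):=
\begin{cases}
\ \ \int_0^\infty e^{-\lambda s}f(t+s)\,ds, & \re\lambda>0,\\[4pt]
-\int_{-\infty}^0 e^{-\lambda s}f(t+s)\,ds, & \re\lambda<0 .
\end{cases}
\end{equation}
Thus $R(\lambda)$ is the resolvent of $d/dt$ on $BC(\R,\X)$. The $\Y$-valued function $H_f(\lambda):=\pi R(\lambda)f$ is holomorphic on $\C\setminus i\R$, and
\begin{equation}\label{bound}
\|H_f(\lambda)\|\le\|R(\lambda)f\|\le \frac{\|f\|}{|\re\lambda|}.
\end{equation}

\begin{definition}\label{defsp}
The \emph{reduced spectrum} $sp_\F(f)$ consists of those $\xi\in\R$ for which $H_f$ cannot be continued holomorphically across $i\xi$.
\end{definition}

In \cite{min} the function $H_f(\lambda)$ is written as $R(\lambda,\tD)\pi f$, where $\tD\pi g:=\pi g'$. This operator is well defined precisely when
\begin{equation}\tag{D}
g\in\F \ \text{ and }\ g'\in BC(J,\X)\quad\Longrightarrow\quad g'\in\F ,
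\end{equation}
and in that case Definition \ref{defsp} is the definition of \cite{min}. For uniformly continuous $f$ one may compute the spectrum in $BUC(J,\X)/(\F\cap BUC(J,\X))$ instead. That space maps contractively into $\Y$, so hypotheses made there imply the ones we make below.

\begin{definition}
Following \cite{min}, we say that $\F$ satisfies \emph{Condition F} if
\begin{enumerate}
\item[(i)] $\F$ contains the constants;
\item[(ii)] $\F$ is invariant under multiplication by $e^{i\xi t}$ for every $\xi\in\R$;
\item[(iii)] $R(\lambda)\F\subset\F$ whenever $\re\lambda\neq0$;
\item[(iv)] every bounded primitive of an element of $\F$ lies in $\F$;
\item[(v)] $\F$ is invariant under the pointwise action of $L(\X)$.
\end{enumerate}
\end{definition}

In \cite{min} the space $\{0\}$ is also admitted, in order to define the ordinary spectrum. It must be left out of the Loomis theorem, as a non-zero constant function shows.

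\begin{lemma}\label{recover}
Let $f\in BC(\R,\X)$ and $H_f=0$. If {\rm (D)} holds, or if $f$ is uniformly continuous, then $f\in\F$.
\end{lemma}

\begin{proof}
We have $R(n)f\in\F$ for $n=1,2,\dots$. In the first case, $f=u-u'\in\F$, where $u=R(1)f$. In the second case, $f\in\F$ because $\F$ is closed and
$$
\|nR(n)f-f\|\le\int_0^\infty e^{-s}\,\|f(\cdot+s/n)-f\|\,ds\to0 . \qedhere
$$
\end{proof}

\subsection{The theorem of Loomis type}
We begin with two lemmas on holomorphic functions with values in a Banach space.

\begin{lemma}\label{mean}
Let $H$ be holomorphic near the closed disc with center $\lambda\in\C$ and radius $r>0$. If $|\re z|\,\|H(z)\|\le M$ on the boundary circle, then $\|H(\lambda)\|\le 2M/r$.
\end{lemma}

\begin{proof}
Put $p(w):=w^2+2w\re\lambda+r^2$. For $|w|=r$ we have $r^2=w\bar w$, so $p(w)=2w\re(\lambda+w)$. Hence $\|p(w)H(\lambda+w)\|\le 2rM$ on this circle. The mean value of $p(w)H(\lambda+w)$ over the circle is $p(0)H(\lambda)=r^2H(\lambda)$.
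\end{proof}

\begin{lemma}\label{pole}
Let $H\not\equiv0$ be holomorphic on $\C\setminus i\R$, with $\|H(\lambda)\|\le M/|\re\lambda|$. Suppose that the set $S$ of points of $i\R$ across which $H$ cannot be continued holomorphically is countable. Then, for some $i\xi\in S$, the limit $\lim_{\alpha\downarrow0}\alpha H(\alpha+i\xi)$ exists and is not zero.
\end{lemma}

\begin{proof}
The set $S$ is closed, and the local continuations agree by continuity, so $H$ is holomorphic on $\C\setminus S$. By Lemma \ref{mean},
$$
\|H(\lambda)\|\le 2M/r\qquad\text{whenever } 0<r<\dist(\lambda,S).
$$
If $S$ were empty, letting $r\to\infty$ would give $H\equiv0$. So $S$ is non-empty, closed and countable, and has an isolated point $i\xi$. Near this point $\dist(\lambda,S)=|\lambda-i\xi|$. Therefore $(\lambda-i\xi)H(\lambda)$ is bounded there and extends holomorphically to $i\xi$. Its value at $i\xi$ is not zero, since otherwise $H$ would extend as well.
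\end{proof}

\begin{remark}
For $\re\lambda=0$, the function $p(w)/r^2$ is the classical factor $1+w^2/r^2$, familiar from Carleman's formula and from Newman's proof of the prime number theorem \cite{new}. It is used in \cite{lm,min} to estimate Laurent coefficients. A form of Lemma \ref{mean} for discs centered on $i\R$ is \cite[Lemma 4.6.6]{abhn}. Self-improving bounds such as \eqref{intro} are known, up to the constant, in much greater generality; see \cite{by}, where they are related to work of Domar. The simplification here comes from letting the center be arbitrary, so that one mean value gives both steps of Lemma \ref{pole}.
\end{remark}

\begin{theorem}\label{line}
Let $\F$ satisfy parts {\rm (ii)--(iv)} of Condition F, and let $f\in BC(\R,\X)$ have countable $sp_\F(f)$. Then $R(\lambda)f\in\F$ whenever $\re\lambda\ne0$. In particular, $f\in\F$ if {\rm (D)} holds or if $f$ is uniformly continuous.
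\end{theorem}

\begin{proof}
Suppose that $H_f\not\equiv0$. By \eqref{bound} and Lemma \ref{pole}, there are $\xi\in\R$ and $g\in BC(\R,\X)\setminus\F$ such that $\alpha H_f(\alpha+i\xi)\to\pi g$ as $\alpha\downarrow0$. By (iii), $R(1+i\xi)$ induces a bounded operator $B$ on $\Y$, and the resolvent identity gives
$$
H_f(\alpha+i\xi)-H_f(1+i\xi)=(1-\alpha)BH_f(\alpha+i\xi).
$$
Multiplying by $\alpha$ and letting $\alpha\downarrow0$, we get $\pi g=B\pi g$. In other words, $u:=R(1+i\xi)g$ satisfies $u-g\in\F$. Since $(1+i\xi)u-u'=g$, we have
$$
\big(e^{-i\xi t}u(t)\big)'=e^{-i\xi t}\big(u(t)-g(t)\big).
$$
As $u$ is bounded, (ii) and (iv) give $u\in\F$. Then $g\in\F$, a contradiction. Hence $H_f=0$, and Lemma \ref{recover} gives the last assertion.
\end{proof}

\subsection{Comparison with the Carleman spectrum}\label{carleman}
The Carleman transform of $f\in BC(\R,\X)$ is $\hat f(\lambda):=R(\lambda)f(0)$. The Carleman spectrum $sp_c(f)$ consists of those $\xi\in\R$ for which $\hat f$ cannot be continued holomorphically across $i\xi$. The next inclusion is known (see \cite[Proposition 2.16]{min} and the references given there), and it also follows from Lemma \ref{mean}.

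\begin{proposition}\label{compare}
For every $\F$ and every $f\in BC(\R,\X)$ we have $sp_\F(f)\subset sp_c(f)$.
\end{proposition}

\begin{proof}
Suppose that $\hat f$ is holomorphic near the disc $|\lambda-i\xi|\le2r$. There we put
\begin{equation}\label{G}
G(\lambda,t):=e^{\lambda t}\Big(\hat f(\lambda)-\int_0^te^{-\lambda s}f(s)\,ds\Big).
\end{equation}
This function is jointly continuous, and holomorphic in $\lambda$. For $\re\lambda\neq0$ it equals $R(\lambda)f(t)$, since both solve $\lambda u-u'=f$ with the same value at $t=0$. Lemma \ref{mean} with $M=\|f\|$ gives $\|G(\lambda,t)\|\le 2M/r$ for $|\lambda-i\xi|\le r$ and all $t$. By Cauchy's formula, the $n$-th Taylor coefficient of $G(\cdot,t)$ at $i\xi$ is continuous in $t$ and has norm at most $2Mr^{-n-1}$. So $\lambda\mapsto G(\lambda,\cdot)$ is holomorphic on $|\lambda-i\xi|<r$ with values in $BC(\R,\X)$, and $\pi G(\lambda,\cdot)$ continues $H_f$.
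\end{proof}

\begin{corollary}[Loomis \cite{loo}, Zhikov \cite{lz}]
Suppose that no subspace of $\X$ is isomorphic to $c_0$. If $f\in BUC(\R,\X)$ and $sp_c(f)$ is countable, then $f$ is almost periodic.
\end{corollary}

\begin{proof}
The space $\F=AP(\X)$ satisfies (ii). It satisfies (iii) because \eqref{res} is then a Bochner integral of translates in $AP(\X)$. Property (iv), for such $\X$, is the Bohl--Bohr--Kadets theorem (see \cite{lz}). Apply Proposition \ref{compare} and Theorem \ref{line}.
\end{proof}

\section{Bounded Functions on the Half Line}

For $f\in BC(\R^+,\X)$ we define $R(\lambda)f(t)$, $t\ge0$, by \eqref{res}, taking $f=0$ on $(-\infty,0)$. This is again a bounded solution of $\lambda u-u'=f$. For $\re\lambda>0$ it is the only one. For $\re\lambda<0$ any other differs from it by a function $e^{\lambda t}x$, which lies in $C_0(\R^+,\X)$.

The kernel in \eqref{res} depends holomorphically on $\lambda$ in the $L^1$-norm, so $H_f(\lambda):=\pi R(\lambda)f$ is holomorphic on $\C\setminus i\R$. The bound \eqref{bound} and Lemma \ref{recover} hold with the same proofs. We define $sp^+_\F(f)$ as in Definition \ref{defsp}.

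\emph{Condition $F^+$} of \cite{min} asks that $\F$ contain $C_0(\R^+,\X)$ and satisfy (ii), (iii) and (v). Under this condition and (D), $H_f(\lambda)$ is once more the function $R(\lambda,\tD)\pi f$ of \cite{min}. The next theorem does not need Condition $F^+$.

\begin{theorem}\label{half}
Let $\F$ be any closed subspace of $BC(\R^+,\X)$. Let $f\in BC(\R^+,\X)$ have countable $sp_\F^+(f)$, and suppose that
\begin{equation}\label{erg}
\lim_{\alpha\downarrow0}\alpha H_f(\alpha+i\xi)=0\qquad\text{for every }\xi\in sp^+_\F(f).
\end{equation}
Then $R(\lambda)f\in\F$ whenever $\re\lambda\ne0$. In particular, $f\in\F$ if {\rm (D)} holds or if $f$ is uniformly continuous.
\end{theorem}

\begin{proof}
If $H_f\not\equiv0$, then \eqref{bound} and Lemma \ref{pole} contradict \eqref{erg}. So $H_f=0$, and Lemma \ref{recover} applies.
\end{proof}

The same statement and proof are valid on the line, where ergodic conditions of this kind go back to \cite{bas,rv}.

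\begin{remark}\label{sharp}
Suppose that $\F$ satisfies Condition F or $F^+$ but not (D). Choose $g\in\F$ with $f:=g'\in BC(J,\X)\setminus\F$. Since $g$ is a bounded solution of $\lambda u-u'=\lambda g-f$, we have
$$
H_f(\lambda)=\pi\big(\lambda R(\lambda)g-g\big)=0 .
$$
So $f$ has empty reduced spectrum, although $f\notin\F$. Thus (D) is necessary, as well as sufficient, for the hypotheses of Theorem \ref{line} or \ref{half} to imply $f\in\F$ for all bounded continuous $f$.

This obstruction was found by Basit and G\"unzler \cite{bg}, who showed that (D) fails for $AP(\C)$ and for $C_0(\R^+,\C)$. In the latter case one may take $g(t)=e^{it^2}/(1+t)$. Our conclusion $R(\lambda)f\in\F$ is the counterpart of results on convolutions of $f$ that are known for the reduced Beurling spectrum; see \cite[Theorem 3.7]{bp}.
\end{remark}

Now let $\hat f(\lambda):=R(\lambda)f(0)$, $\re\lambda>0$, be the Laplace transform. Let $Sp^+(f)$ consist of those $\xi\in\R$ for which $\hat f$ has no holomorphic continuation to a disc about $i\xi$.

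\begin{proposition}\label{laplace}
If $\F\supset C_0(\R^+,\X)$, then $sp^+_\F(f)\subset Sp^+(f)$ for every $f\in BC(\R^+,\X)$.
\end{proposition}

\begin{proof}
Suppose that $\hat f$ is holomorphic near the disc $|\lambda-i\xi|\le 2r$, with $\|\hat f\|\le K$ on that disc, and define $G$ by \eqref{G}. The difference $G(\lambda,t)-R(\lambda)f(t)$ is $0$ for $\re\lambda>0$ and $e^{\lambda t}\hat f(\lambda)$ for $\re\lambda<0$. Hence $\pi G(\lambda,\cdot)=H_f(\lambda)$ off $i\R$, and $|\re\lambda|\,\|G(\lambda,t)\|\le M:=\|f\|+2rK$ on the disc. The proof of Proposition \ref{compare} now applies with this $M$.
\end{proof}

\begin{remark}
For uniformly continuous $f$, this inclusion and the device of estimating the continuation uniformly in $t$ are known; see \cite{bnr} and \cite[Section 5.3]{nee}. With $\F=C_0(\R^+,\X)$, Theorem \ref{half} and Proposition \ref{laplace} give a Tauberian theorem of Batty, van Neerven and R\"abiger \cite{bnr}: if $f\in BUC(\R^+,\X)$, the set $Sp^+(f)$ is countable, and $\|\alpha R(\alpha+i\xi)f\|\to0$ as $\alpha\downarrow0$ for each $\xi\in Sp^+(f)$, then $f(t)\to0$ as $t\to\infty$.
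\end{remark}

\section{Applications to Evolution Equations}

\subsection{Bounded mild solutions}
Let $A$ be a closed operator on $\X$ and let $f\in BC(J,\X)$. A function $u\in BC(J,\X)$ is a \emph{mild solution} of $u'=Au+f$ if, for all $t\in J$, we have $\int_0^tu(s)\,ds\in D(A)$ and
\begin{equation}\label{mild}
u(t)-u(0)=A\int_0^tu(s)\,ds+\int_0^tf(s)\,ds .
\end{equation}
Put $\sigma_i(A):=\{\xi\in\R: i\xi\in\sigma(A)\}$. In this subsection $\F$ satisfies Condition F if $J=\R$ and Condition $F^+$ if $J=\R^+$. The following spectral inclusion is known (compare \cite{ab99,bg,min}). We give one proof for both intervals.

\begin{lemma}\label{incl}
Let $u\in BC(J,\X)$ be a mild solution with $f\in\F$. Then
\begin{equation}\label{Hu}
H_u(\lambda)=\pi\big(R(\lambda,A)u(\cdot)\big),\qquad\lambda\in\rho(A)\setminus i\R ,
\end{equation}
and the reduced spectrum of $u$ is contained in $\sigma_i(A)$.
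\end{lemma}

\begin{proof}
Apply $R(\lambda,A)$ to \eqref{mild}, and use $R(\lambda,A)A=\lambda R(\lambda,A)-I$ on $D(A)$. This shows that the bounded function $v:=R(\lambda,A)u(\cdot)$ is continuously differentiable, with
$$
\lambda v-v'=u-R(\lambda,A)f(\cdot).
$$
Hence $\pi v=\pi R(\lambda)\big(u-R(\lambda,A)f(\cdot)\big)$, which equals $H_u(\lambda)$ by (v) and (iii). The right side of \eqref{Hu} is holomorphic on all of $\rho(A)$, and the inclusion follows.
\end{proof}

Combining this lemma with Theorems \ref{line} and \ref{half}, we obtain the following.

\begin{corollary}\label{evol}
Let $\sigma_i(A)$ be countable, and let $u\in BC(J,\X)$ be a mild solution with $f\in\F$. If $J=\R^+$, assume also that $\alpha H_u(\alpha+i\xi)\to0$ as $\alpha\downarrow0$ for every $\xi\in\sigma_i(A)$. Then $H_u=0$. In particular, $u\in\F$ if {\rm (D)} holds or if $u$ is uniformly continuous.
\end{corollary}

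\subsection{Stability of semigroups}

\begin{corollary}[Arendt--Batty \cite{ab88}, Lyubich--Vu \cite{lv}]
Let $A$ generate a bounded $C_0$-semigroup $(T(t))_{t\ge0}$. If $\sigma_i(A)$ is countable and $\sigma_p(A^*)\cap i\R=\emptyset$, then $T(t)x\to0$ as $t\to\infty$ for every $x\in\X$.
\end{corollary}

\begin{proof}
Let $K:=\sup_t\|T(t)\|$ and fix $\xi\in\R$. The operators $P_\alpha:=\alpha R(\alpha+i\xi,A)$, $\alpha>0$, have norm at most $K$. For $y\in D(A)$,
$$
P_\alpha(i\xi-A)y=\alpha(y-P_\alpha y)\to0\qquad(\alpha\downarrow0).
$$
The range of $i\xi-A$ is dense by the Hahn--Banach theorem, so $P_\alpha x\to0$ for every $x\in\X$.

Take $\F=C_0(\R^+,\X)$, which satisfies Condition $F^+$ by dominated convergence. The orbit $u=T(\cdot)x$ is a bounded, uniformly continuous mild solution with $f=0$. By \eqref{Hu},
$$
\|\alpha H_u(\alpha+i\xi)\|\le\sup_{t\ge0}\|T(t)P_\alpha x\|\le K\|P_\alpha x\|\to0 .
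$$
Corollary \ref{evol} gives $u\in C_0(\R^+,\X)$.
\end{proof}

\end{document}
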